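\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\hspace{2mm}}{\hfill$\blacksquare$\par\medskip}
\newcommand{\OPT}{\mathrm{OPT}}

\title{$k$-forest without $k$-MST}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the {\em $k$-forest problem} we must connect at least $k$ of a
given list of vertex pairs in an $n$-point metric, as cheaply as possible.
Gupta, Hajiaghayi, Nagarajan and Ravi gave an
$O(\min\{\sqrt n\cdot\frac{\log k}{\log n},\sqrt k\})$-approximation algorithm
for it, by combining two reductions to $k$-MST with the Erd\H{o}s--Szekeres
theorem and a greedy covering step. We give a short proof of their theorem
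from first principles. One procedure merges nearby groups of pairs of equal
size, and its analysis consists of a pigeonhole count, two geometric series and
an exchange argument. The bound in terms of $n$ comes from running the same
procedure after contracting short edges. The resulting ratio is
$O(\min\{\sqrt n,\sqrt k\})$ for every $k$, even when the pairs have weights.

\medskip\noindent We also give a short proof of their reduction from
{\em Dial-a-Ride}, which turns an $\alpha$-approximation for $k$-forest into an
$O(\alpha\log^2 n)$-approximation for that routing problem.
\end{abstract}

\section{Introduction}

Many network design problems have a partial version, in which the algorithm
also decides which requirements to meet. The partial version of Steiner tree is
$k$-MST, and it has a $2$-approximation algorithm~\cite{garg}. The partial
version of Steiner forest is the $k$-forest problem, which appears to be much
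harder. Gupta, Hajiaghayi, Nagarajan and Ravi~\cite{ghnr07,ghnr10} obtained
square-root approximation ratios for $k$-forest using $k$-MST as a subroutine,
and then used $k$-forest as a subroutine for vehicle routing.

In this paper we reprove both results (Theorems~2 and~4 of~\cite{ghnr07}).
We use no approximation algorithm as a subroutine, and no tools beyond shortest
paths, spanning trees and Euler tours. The further results of~\cite{ghnr07}, on
variants of Dial-a-Ride and on preemption, are not treated here.

\subsection{The $k$-Forest Problem}

\begin{defn}[The $k$-Forest Problem]
The input is a metric $(V,d)$ with $|V|=n$, a list of $m$ vertex pairs
$(s_a,t_a)$ called \emph{demands}, possibly with repetitions, and a target
$k\le m$. The task is to find a subgraph of minimum length that contains an
$s_a$--$t_a$ path for at least $k$ demands $a$.
\end{defn}

\begin{thm}[Approximating $k$-forest]\label{main}
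The $k$-forest problem has a deterministic polynomial-time
$O(\min\{\sqrt n,\sqrt k\})$-approximation algorithm. The same holds if the
demands have positive integer weights, written in binary, and the connected
demands must have total weight at least $k$.
\end{thm}

The ratio stated in~\cite{ghnr07} is
$O(\min\{\sqrt n\cdot\frac{\log k}{\log n},\sqrt k\})$, and the journal
version~\cite{ghnr10} states $O(\min\{\sqrt n\log k,\sqrt k\})$.
Theorem~\ref{main} implies both: this is immediate for $k\ge n$, and for
$2\le k<n$ we have $\sqrt k=O(\sqrt n\cdot\frac{\log k}{\log n})$.

The original proof passes through a minimum-ratio version of the problem and
solves it twice. The $\sqrt k$ bound uses the Erd\H{o}s--Szekeres theorem and
runs a $k$-MST algorithm in a metric on the demands. The $\sqrt n$ bound
distinguishes a high-degree case from a low-degree case, and runs a $k$-MST
algorithm in a different way for each. Both bounds need a constant-factor
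approximation for $k$-MST, which is a substantial theorem of its own.

Our proof starts from the following picture. If a tree of length $B$ connects
$N$ demands, then the positions of their two endpoints along an Euler tour
place the demands in a square of side $2B$. In a square, one expects groups of
$x$ points to lie about $B\sqrt{x/N}$ apart, while we can afford to spend
$Bx/\sqrt N$ on a group of that size. Because of the gap between $\sqrt x$ and
$x$, a crude rule suffices: merge two groups of size $x$ whenever their distance
is below a threshold that grows at an intermediate rate. This gives a ratio of
$O(\sqrt N)$, where $N$ counts demands regardless of their weights
(Section~\ref{sec-k}). We may always take $N\le k$. After contracting short
edges we may also take $N\le4n$ (Section~\ref{sec-n}). We have not tried to
optimize the constants.

\subsection{The Dial-a-Ride Problem}

\begin{defn}[The Dial-a-Ride Problem]
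The input is a metric $(V,d)$ with $|V|=n$, a root $r$, a capacity $k$, and
$m$ objects, where object $a$ must travel from $s_a$ to $t_a$. The task is to
find a shortest closed walk from $r$ for a vehicle that delivers every object,
never holds more than $k$ of them, and unloads each one only at its
destination.
\end{defn}

\begin{thm}[Reducing Dial-a-Ride to $k$-forest]\label{dar}
If $k$-forest can be approximated within a factor $\alpha$, then Dial-a-Ride can
be approximated within $O(\alpha\log^2 n)$. In particular, it can be
approximated within $O(\min\{\sqrt n,\sqrt k\}\log^2 n)$.
\end{thm}

Gupta et al.\ first obtain $O(\alpha\log^2 m)$. They then replace $m$ by $n$
through a reduction for weighted objects, which rests on an algorithm for line
metrics~\cite{krw}. In Section~\ref{sec-dar} we keep their plan of serving the
objects greedily in batches, but we stop both the analysis and the greedy loop
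at the scale of one vehicle load. This gives $\log^2 n$ directly.

\subsection{Related Work}

\noindent{\bf The $k$-forest problem:} Hajiaghayi and Jain~\cite{hj}
introduced the problem, and Segev and Segev~\cite{ss} gave an
$O(n^{2/3}\log n)$-approximation. The dependence on $n$ in~\cite{ghnr10} has
since been improved: to $n^{0.448}$ for unit edge lengths by Dinitz, Kortsarz
and Nutov~\cite{dkn}, to $n^{0.3+\varepsilon}$ in general by
Chlamt\'a\v{c}~\cite{chl}, and to $O(n^{1/4}\log^{12}n)$ by Zhao and
Xiao~\cite{zx2}. The last two algorithms are randomized, use tree embeddings,
and are considerably more involved than that of~\cite{ghnr10}. As a function of
$k$, the ratio $O(\sqrt k)$ is optimal under the Strongish Planted Clique
Hypothesis~\cite{mrs}. We know of no earlier proof of this ratio that avoids a
$k$-MST subroutine.

\medskip\noindent{\bf Merging clusters:} The procedure closest to ours is the
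hierarchical grouping of Luo, Florio, Das and Guo~\cite{lfdg} for multi-vehicle
Dial-a-Ride. They double the size of clusters of requests by repeated
minimum-weight matchings, and either link sources to sources and sinks to sinks
or pay for a direct source--sink path. Their task is to partition all the
requests, whereas ours is to select a few. Merging clusters according to
distance and size goes back to the early $k$-MST algorithms~\cite{rsmrr,aabv}.
Comparing two demands by their source distance and their sink distance is an
idea of~\cite{ghnr07}. The picture of points in a square recalls the classical
$O(\sqrt N)$ bound for short paths in the unit square~\cite{few}, and the way we
sum costs over phases is the usual density analysis, as in~\cite{ccc}.
Contracting short edges is a standard preprocessing step, normally done at
length about $\OPT/n$ (see, e.g.,~\cite{chl}). Zhao and Xiao~\cite{zx2} also
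shrink instances by identifying nearby endpoints.

\medskip\noindent{\bf Dial-a-Ride:} Charikar and Raghavachari~\cite{cr} gave an
algorithm whose ratio, with optimal tree embeddings, is $O(\sqrt k\log n)$. Zhao
and Xiao obtained $O(\sqrt{n\log n})$ in~\cite{zx1} and $O(n^{1/4}\log^{12}n)$
in~\cite{zx2}; the latter paper also saves a logarithm in the reduction. Our
contribution to this problem is only a shorter proof of Theorem~\ref{dar}.

\section{The $k$-forest problem}

In this section we prove Theorem~\ref{main}. We allow the input to be any
connected graph with positive edge lengths, and write $d$ for its shortest-path
distance. Each demand has a positive integer weight, and $w(X)$ is the total
weight of a set $X$ of demands. The {\em length} of a demand $a$ is
$d(s_a,t_a)$. Demands $a$ and $b$ are {\em $\lambda$-close} if
$d(s_a,s_b)\le\lambda$ and $d(t_a,t_b)\le\lambda$.

\subsection{An $O(\sqrt k)$ approximation algorithm}\label{sec-k}

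Both of our bounds come from the following statement.

\begin{thm}[Connecting $N$ demands]\label{core}
There is a polynomial-time algorithm that takes a number $B>0$ and an integer
$N\ge1$, and has the following guarantee. If some set $R$ of $N$ demands can be
connected by a subgraph of length at most $B$, then the algorithm finds a
subgraph of length at most $120B\sqrt N$ that connects demands of total weight
at least $w(R)$.
\end{thm}

We need only one fact about cheap subgraphs.

\begin{lem}[Packing]\label{pack}
Let $\lambda>0$, and let $P$ be a set of demands that can be connected by a
subgraph of length at most $B$. If every demand in $P$ is longer than $\lambda$
and no two are $\lambda$-close, then $|P|\le 9B^2/\lambda^2$.
\end{lem}
\begin{pf}
We may take the subgraph to be a forest. A tree of this forest that contains a
demand of $P$ has length $\ell>\lambda$. Cutting its Euler tour into arcs of
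length at most $\lambda$ divides its vertices into at most
$\lceil 2\ell/\lambda\rceil\le3\ell/\lambda$ classes, each of diameter at most
$\lambda$. Over all such trees there are at most $3B/\lambda$ classes. No two
demands of $P$ have both the same source class and the same sink class.
\end{pf}

\noindent{\bf The algorithm:} Discard all demands longer than $B$; none of them
is in $R$. The algorithm now {\em chooses} $N$ demands in a sequence of phases.
Let $q$ be the number still to be chosen, so that $q=N$ initially and we stop
when $q=0$. A phase uses the thresholds
\[
\lambda_j=8\cdot 3^{j/2}\cdot\frac{B}{\sqrt q},\qquad j=0,1,2,\dots
\]
It maintains disjoint {\em bundles}. A bundle of {\em rank} $j$ consists of
$2^j$ unchosen demands, together with paths, called its {\em links}, that join
all its sources to one another and all its sinks to one another. The phase
starts with no bundles, and repeatedly applies the first of the following rules
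that is applicable.

\begin{enumerate}
\item {\bf Buy.} If a bundle $X$ of some rank $j$ contains a demand $a$ of
length at most $\lambda_j$, buy the links of $X$ and a shortest $s_a$--$t_a$
path. This connects every demand in $X$. Choose these demands, decrease $q$ by
$|X|$, and end the phase.
\item {\bf Merge.} If two bundles of the same rank $j$ contain demands $a$ and
$b$, respectively, that are $\lambda_j$-close, unite them into a bundle of rank
$j+1$. Keep their links, and add as links a shortest $s_a$--$s_b$ path and a
shortest $t_a$--$t_b$ path.
\item {\bf Insert.} Take a heaviest unchosen demand that is in no bundle, and
make it a bundle of rank $0$. If there is no such demand, give up.
\end{enumerate}

Only the bundle that is bought is paid for. A phase makes at most $m$
insertions and at most $m$ merges, so the running time is polynomial. In the
next two claims, $q$ has its value from the start of the phase.

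\begin{cl}\label{cost}
If a phase buys the bundle $X$, then it spends at most $60|X|B/\sqrt q$, and
$|X|\le\lceil q/2\rceil$.
\end{cl}
\begin{pf}
Let $X$ have rank $j$. For each $i<j$, its construction involved $2^{j-i-1}$
merges of bundles of rank $i$, each adding links of total length at most
$2\lambda_i$. Including the last path, the phase spends at most
\[
\sum_{i=0}^{j}2^{j-i}\lambda_i\;\le\;
2^j\cdot\frac{8B}{\sqrt q}\sum_{i\ge0}\Big(\frac{\sqrt3}{2}\Big)^{i}
\;\le\;\frac{60|X|B}{\sqrt q}.
\]
The bound on $|X|$ is clear if $j=0$. Otherwise, Buy was not applicable when
$X$ was formed, so the demands of $X$ are longer than $\lambda_{j-1}$. Hence
$\lambda_{j-1}<B$, that is, $64\cdot3^{j-1}<q$. This gives $2^j<q/32$.
\end{pf}

\begin{cl}\label{stuck}
Let $Q\subseteq R$. Whenever neither Buy nor Merge is applicable, fewer than
$q/2$ demands of $Q$ lie in bundles.
\end{cl}
\begin{pf}
Fix $j$, and select one demand of $Q$ from each bundle of rank $j$ that meets
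$Q$. The selected demands are longer than $\lambda_j$ because Buy is not
applicable, and no two are $\lambda_j$-close because Merge is not applicable. By
Lemma~\ref{pack}, there are at most $9B^2/\lambda_j^2=9q/(64\cdot3^j)$ such
bundles. So the number of demands of $Q$ in bundles is at most
\[
\sum_{j\ge0}2^j\cdot\frac{9q}{64\cdot 3^j}=\frac{27}{64}\,q<\frac q2 .
\]
\end{pf}

\begin{pf}[Proof of Theorem~\ref{core}]
Let $C$ be the set of demands chosen so far. We show that between phases there
is always a set $Q\subseteq R\setminus C$ with
\begin{equation}\label{inv}
|Q|=q\qquad\text{and}\qquad w(C)+w(Q)\ge w(R).
\end{equation}
Initially we take $Q=R$. Consider a phase that starts with such a set $Q$. By
Claim~\ref{stuck}, whenever the phase reaches the Insert rule, more than $q/2$
demands of $Q$ are in no bundle. So the phase does not give up, and it ends by
buying some bundle $X$.

Let $L$ be the set of demands of $Q$ that were in no bundle just before the last
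insertion of the phase. Since demands are inserted heaviest first, no demand in
$L$ is heavier than any demand in $X$. Also $|L|>q/2$, so $|L|\ge|X|$ by
Claim~\ref{cost}, and therefore
$|L\setminus X|\ge|X|-|X\cap Q|=|X\setminus Q|$. Remove from $Q$ the set
$X\cap Q$ together with any $|X\setminus Q|$ demands of $L\setminus X$. We have
removed exactly $|X|$ demands, of total weight at most $w(X)$, and what remains
is disjoint from $X$. Thus~(\ref{inv}) holds after the phase. When $q$ reaches
$0$, it says that $w(C)\ge w(R)$.

By Claim~\ref{cost}, a phase that lowers the counter from $q$ to $q'$ spends at
most $60B\sum_{i=q'+1}^{q}1/\sqrt i$. The total is at most
$60B\sum_{i=1}^N1/\sqrt i\le120B\sqrt N$.
\end{pf}

Now let $\OPT$ be the optimal length for the $k$-forest instance, and suppose
that $B\ge\OPT$. Since weights are positive integers, an optimal solution
connects some set of $N\le k$ demands of total weight at least $k$. For this
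$N$, Theorem~\ref{core} gives a feasible solution of length at most
$120B\sqrt k$.

\medskip\noindent{\bf Remark:} The base $3$ in the thresholds could be replaced
by any number strictly between $2$ and $4$, with other constants. The series in
Claim~\ref{stuck} needs a base above $2$, and the series in Claim~\ref{cost}
needs a base below $4$.

\subsection{An $O(\sqrt n)$ approximation algorithm}\label{sec-n}

The idea is that we can afford to buy all short connections, and an optimal
solution has few long edges. Suppose again that $B\ge\OPT$, and call an edge
{\em short} if its length is at most $B/\sqrt n$. Buy a maximal forest $F_0$ of
short edges; its length is at most $B\sqrt n$. Contract each component of $F_0$
to a vertex. Delete the demands whose two endpoints now coincide, since $F_0$
connects them, and subtract their weight from $k$ to get a new target $k'$. If
$k'\le0$ we are done. Otherwise, combine demands that now have the same source
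and the same sink into one demand, adding their weights.

An optimal solution has at most $\sqrt n$ edges that are not short. In the
contracted graph, these edges have length at most $B$ and connect a set $R$ of
demands with $w(R)\ge k'$. They touch at most $2\sqrt n$ vertices, and both
endpoints of every demand in $R$ are among these vertices. Hence $|R|\le4n$.
With $N=|R|$, Theorem~\ref{core} finds a subgraph of the contracted graph that
has length at most $240B\sqrt n$ and connects weight at least $k'$. Its edges,
together with $F_0$, form a feasible solution to the original instance of length
at most $241B\sqrt n$.

\subsection{Approximation algorithm for $k$-forest}

It remains to find $B$ and $N$. If the empty subgraph is feasible, we return it.
Otherwise $\ell\le\OPT\le n\ell$, where $\ell$ is the length of the longest edge
of an optimal forest. We try every $B=2^i\ell'$, where $\ell'$ is an edge length
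and $0\le i\le\lceil\log_2 n\rceil$, and every $N\le m$. For each choice we run
the algorithm both with and without contraction, and we return the shortest
feasible solution found. Some choice has $\OPT\le B\le2\,\OPT$, so this solution
has length at most $\min\{482\sqrt n,\,240\sqrt k\}\cdot\OPT$. Comparisons with
square roots can be made exactly by squaring. This proves
Theorem~\ref{main}.\hfill$\blacksquare$

\section{Application to Dial-a-Ride}\label{sec-dar}

In this section we prove Theorem~\ref{dar}. Let $\sigma$ be an optimal tour, and
let $\OPT$ now denote its length. Let $M$ be a minimum spanning tree on the root
and all the sources and destinations. Since $\sigma$ visits all these vertices,
and carries at most $k$ objects at a time, we have
\begin{equation}\label{lb}
d(M)\le\OPT\qquad\text{and}\qquad\sum_a d(s_a,t_a)\le k\cdot\OPT .
\end{equation}
We regard each object $a$ as a demand $(s_a,t_a)$ of weight one. The following
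lemma takes the place of the Structure Theorem of~\cite{ghnr07}. Its proof uses
the familiar interval-tree decomposition. Put $h=\lceil\log_2(2n^2)\rceil+1$.

\begin{lem}[A cheap batch]\label{batch}
In any set $U$ of $u$ objects with $k\le u\le n^2k$, some $k$ objects can be
connected by a subgraph of length at most $2h\cdot\frac ku\cdot\OPT$.
\end{lem}
\begin{pf}
List the $2u$ pick-up and drop-off events of $U$ in the order in which $\sigma$
performs them. Say that an object {\em belongs} to an interval $I$ of this list
if both of its events lie in $I$. We form groups recursively, starting from the
whole list. If $I$ has at most $k$ events, the objects belonging to $I$ form a
group. Otherwise, split $I$ into two halves, form a group from the objects that
belong to $I$ but to neither half, and recurse on the halves. The objects in
such a group are all on board between the two halves. So the groups partition
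$U$, and each has at most $k$ objects.

The group formed at $I$ is connected by the part of $\sigma$ from the first to
the last event of $I$; call the length of this part the {\em cost} of the group.
At each depth of the recursion these parts do not overlap. An interval at depth
$i$ has at most $\lceil2u/2^i\rceil$ events, so only the depths $0,\dots,h-1$
occur. Hence the groups have total cost at most $h\cdot\OPT$.

Take the nonempty groups in increasing order of cost per object, until at least
$k$ objects have been taken. Fewer than $2k$ objects are taken, and their cost
per object is at most the overall average, which is at most $h\cdot\OPT/u$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{dar}]
We divide the objects into batches of size at most $k$, and give each batch a
forest that connects its objects.
\begin{enumerate}
\item While some $k$ remaining objects have a common source and a common
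destination, make them a batch. Its forest is the direct edge.
\item While at least $k$ objects remain, run the $\alpha$-approximation for
$k$-forest on them. Make a batch of $k$ objects that the returned forest
connects.
\item Make the remaining objects a batch. Its forest is $M$.
\end{enumerate}
By~(\ref{lb}), steps 1 and 3 each use forests of total length at most $\OPT$.
At most $n^2k$ objects remain after step~1. By Lemma~\ref{batch}, an iteration
of step~2 with $u$ objects remaining uses length at most
$2\alpha h\frac ku\OPT$. The values of $u/k$ lie in $[1,n^2]$ and drop by one in
each iteration, so the values of $k/u$ sum to at most
$\sum_{i=1}^{n^2}1/i\le1+2\ln n$. Thus all the forests together have length
$O(\alpha\log^2 n)\cdot\OPT$.

The vehicle follows an Euler tour of $M$ from $r$. For each batch, and each tree
of its forest that contains objects of that batch, it makes one excursion, on
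first reaching the source of one of those objects. It goes twice around an Euler
tour of the tree, loading those objects in the first round and unloading them in
the second. The vehicle is empty between excursions, so the tour is feasible.
Its length is at most $2d(M)$ plus four times the total length of the forests,
which is $O(\alpha\log^2 n)\cdot\OPT$.
\end{pf}

\begin{thebibliography}{GHNR10}

\bibitem[AABV98]{aabv}
B.~Awerbuch, Y.~Azar, A.~Blum, and S.~Vempala.
New approximation guarantees for minimum-weight $k$-trees and prize-collecting
salesmen. {\em SIAM Journal on Computing}, 28(1):254--262, 1998.

\bibitem[CCC$^+$98]{ccc}
M.~Charikar, C.~Chekuri, T.~Cheung, Z.~Dai, A.~Goel, S.~Guha, and M.~Li.
Approximation algorithms for directed Steiner problems.
In {\em SODA}, pages 192--200, 1998.

\bibitem[Chl26]{chl}
E.~Chlamt\'a\v{c}.
An $n^{0.3+\varepsilon}$-approximation for Steiner $k$-forest.
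arXiv:2610.09932, 2026.

\bibitem[CR98]{cr}
M.~Charikar and B.~Raghavachari.
The finite capacity dial-a-ride problem.
In {\em FOCS}, pages 458--467, 1998.

\bibitem[DKN17]{dkn}
M.~Dinitz, G.~Kortsarz, and Z.~Nutov.
Improved approximation algorithm for Steiner $k$-forest with nearly uniform
weights. {\em ACM Transactions on Algorithms}, 13(3), 2017.

\bibitem[Few55]{few}
L.~Few.
The shortest path and the shortest road through $n$ points.
{\em Mathematika}, 2:141--144, 1955.

\bibitem[Gar05]{garg}
N.~Garg.
Saving an epsilon: a 2-approximation for the $k$-MST problem in graphs.
In {\em STOC}, pages 396--402, 2005.

\bibitem[GHNR07]{ghnr07}
A.~Gupta, M.~Hajiaghayi, V.~Nagarajan, and R.~Ravi.
Dial a Ride from $k$-forest. arXiv:0707.0648, 2007.

\bibitem[GHNR10]{ghnr10}
A.~Gupta, M.~Hajiaghayi, V.~Nagarajan, and R.~Ravi.
Dial a Ride from $k$-forest.
{\em ACM Transactions on Algorithms}, 6(2), 2010.

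\bibitem[HJ06]{hj}
M.~Hajiaghayi and K.~Jain.
The prize-collecting generalized Steiner tree problem via a new approach of
primal-dual schema. In {\em SODA}, pages 631--640, 2006.

\bibitem[KRW00]{krw}
S.~Krumke, J.~Rambau, and S.~Weider.
An approximation algorithm for the nonpreemptive capacitated dial-a-ride
problem. Preprint 00-53, Konrad-Zuse-Zentrum, Berlin, 2000.

\bibitem[LFDG23]{lfdg}
K.~Luo, A.~M. Florio, S.~Das, and X.~Guo.
A hierarchical grouping algorithm for the multi-vehicle dial-a-ride problem.
{\em Proceedings of the VLDB Endowment}, 16, 2023. arXiv:2210.05000.

\bibitem[MRS21]{mrs}
P.~Manurangsi, A.~Rubinstein, and T.~Schramm.
The strongish planted clique hypothesis and its consequences.
In {\em ITCS}, 2021. arXiv:2011.05555.

\bibitem[RSM$^+$96]{rsmrr}
R.~Ravi, R.~Sundaram, M.~V. Marathe, D.~J. Rosenkrantz, and S.~S. Ravi.
Spanning trees---short or small.
{\em SIAM Journal on Discrete Mathematics}, 9(2):178--200, 1996.

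\bibitem[SS06]{ss}
D.~Segev and G.~Segev.
Approximate $k$-Steiner forests via the Lagrangian relaxation technique with
internal preprocessing. In {\em ESA}, pages 600--611, 2006.

\bibitem[ZX26a]{zx1}
J.~Zhao and M.~Xiao.
Improved approximations for dial-a-ride problems. arXiv:2601.21652, 2026.

\bibitem[ZX26b]{zx2}
J.~Zhao and M.~Xiao.
Approximation and inapproximability of non-preemptive dial-a-ride.
arXiv:2610.30021, 2026.

\end{thebibliography}

\end{document}
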